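\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title[Spines with a bounded number of 2-components]{Complexity of hyperbolic 3-manifolds whose spines have a bounded number of 2-components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimality criteria are known for special spines with one or two $2$-components, and for some spines with three. We treat an arbitrary number $d$ of $2$-components. For any special spine of an orientable hyperbolic $3$-manifold, we single out a part that contains all but at most $10^4d^4$ of its true vertices and occurs in every minimal special spine of the manifold. This reduces the complexity of the manifold to the relative complexity of a fragment whose size is bounded in terms of $d$. It follows that, for every fixed $d$, minimality is decided by a finite table, the complexity and all minimal special spines can be found in linear time, and the homeomorphism problem can be solved in quadratic time.

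\textbf{Key words:} $3$-manifolds, hyperbolic manifolds, complexity, special spines, ideal triangulations.
\end{abstract}

\maketitle

\section{Introduction}

The complexity $c(M)$ of a compact $3$-manifold $M$ is the least number of true vertices in an almost simple spine of $M$, see~\cite{MatBook}. Every spine gives an upper bound for it; the difficulty is to prove that a given spine is minimal. If $\partial M\neq\emptyset$ and a special spine of $M$ has $n$ true vertices and $d$ $2$-components, then $d-n=\chi(M)$. Minimizing $n$ is therefore the same as minimizing $d$, and the problem has been approached one value of $d$ at a time.

Frigerio, Martelli and Petronio~\cite{FMP} showed that spines with $d=1$ and $n\geq2$ are minimal, and that they present a large class of hyperbolic manifolds with totally geodesic boundary. Fominykh, Turaev and Vesnin~\cite{FTV}, extending~\cite{VTF}, settled the case $d=2$ by means of Turaev--Viro invariants: a spine of a hyperbolic manifold is then minimal unless it admits the move $T^{-1}$, which is dual to the $3$--$2$ move. Fominykh and Shumakova~\cite{FS} proved minimality for $d=3$ when the spine has no proper simple subpolyhedra. For larger $d$ there are results on particular classes of spines, such as~\cite{FMP2}.

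In this paper we consider all values of $d$, with no further assumption on the spine. We define the \emph{core} of a special spine by a simple deletion procedure. It contains all but at most $10^4d^4$ true vertices, however large $n$ is. Our main result is that, for an orientable hyperbolic manifold, \emph{every minimal special spine contains the core}. The computation of the complexity thus reduces to a finite problem depending only on $d$. We prove that this reduction exists, but we do not write out the resulting tables.

The proof has two parts. The first shows that edges of large valence in the dual triangulation are short geodesics, and that such geodesics are edges of every minimal triangulation. It uses the effective Dehn filling theorem of~\cite{HK,FPS}, octahedral blocks as in~\cite{CFMP}, and the discs of Basmajian~\cite{Bas}. The second shows that an embedded triangle spanned by three essential edges of a minimal triangulation is isotopic to a face. This is a topological counterpart of the lemma on common diagonals of Sleator, Tarjan and Thurston~\cite{STT}. The idea of collapsing the two sides of the triangle to different vertices comes from the work of Doyle, Ellison and Wang~\cite{DEW} on chains filling a $2$-sphere. The count of true vertices follows Matveev's method of cutting along normal surfaces~\cite[Ch.~4]{MatBook}.

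The paper is organized as follows. Section~\ref{section2} fixes terminology and quotes three known theorems. In Section~\ref{section3} we define the core and state Theorems~\ref{thm:main} and~\ref{thm:hexagon}. Section~\ref{section4} contains the proof of Theorem~\ref{thm:hexagon}, and Section~\ref{section5} that of Theorem~\ref{thm:main}. In Section~\ref{section6} we derive a formula for the complexity and its algorithmic consequences. Two examples are discussed in Section~\ref{section7}.

\section{Spines and ideal triangulations}
\label{section2}

Throughout, $M$ is a compact connected orientable $3$-manifold with nonempty boundary. We assume that it is \emph{hyperbolic}: after its boundary tori are deleted, it carries a complete hyperbolic metric of finite volume with totally geodesic boundary $\partial_0M$. Such a manifold is irreducible and boundary irreducible and has no essential annuli.

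A compact polyhedron is \emph{almost simple} if the link of each of its points embeds in the complete graph $K_4$. The points with link $K_4$ are its \emph{true vertices}. A polyhedron $P\subset M$ is a \emph{spine} if $M\setminus P$ is an open collar of $\partial M$. We also need a relative notion.

\begin{definition}
Let $Y$ be a compact $3$-manifold and $\theta\subset\partial Y$ a graph. A relative spine of $(Y,\theta)$ is an almost simple polyhedron $Q\subset Y$ that meets a collar of $\partial Y$ in $\theta\times I$ and satisfies $Y\setminus Q\cong(\partial Y\setminus\theta)\times[0,1)$. The least number of true vertices of a relative spine is denoted by $c(Y,\theta)$.
\end{definition}

Special spines of $M$ are dual to ideal triangulations, which we regard as decompositions of $M$ into truncated tetrahedra. Such a tetrahedron has four triangular \emph{corners} lying in $\partial M$, four hexagonal \emph{faces}, and six \emph{edges} joining the corners. Tetrahedra correspond to true vertices and edges to $2$-components. An occurrence of an edge $e$ in a tetrahedron is a \emph{wedge} at $e$, and the number of wedges at $e$ is its \emph{valence}. A triangulation is \emph{minimal} if it has the least possible number of tetrahedra.

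\begin{theorem}\cite[Theorem 2.2.4]{MatBook}\label{thm:special}
A minimal ideal triangulation of $M$ has exactly $c(M)$ tetrahedra.
\end{theorem}

\begin{theorem}\cite[\S 2.5]{JRST}\label{thm:efficient}
No edge of a minimal ideal triangulation of $M$ is isotopic into $\partial M$.
\end{theorem}

The \emph{normalized length} of a slope on a cusp is its length on a horospherical torus divided by the square root of the area of that torus.

\begin{theorem}\cite{HK}, \cite[Theorem 5.17 and Corollary 6.13]{FPS}\label{thm:filling}
Choose slopes of normalized lengths $L_1,\dots,L_m$ on some of the cusps of an orientable hyperbolic $3$-manifold of finite volume, and put $L^{-2}=\sum L_i^{-2}$. If $L\geq10$, then the complete structure deforms through cone structures to a hyperbolic structure on the filled manifold. In this structure the cores of the filling tori are geodesics of total length less than $2\pi/(L^2-28.78)$.
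\end{theorem}

We call the boundary components of the universal cover of $M$ \emph{planes}. A proper arc is \emph{essential} if its lifts join distinct planes. An \emph{orthogeodesic} is a geodesic arc orthogonal to $\partial_0M$ at both ends.

A \emph{tube} is a submanifold $D^2\times I\subset M$ that meets $\partial M$ in $D^2\times\partial I$ and whose axis $\{0\}\times I$ is essential. Given a system of disjoint tubes, let $X$ be the closure of their complement and put $\Sigma=X\cap\partial M$. The rest of $\partial X$ consists of the \emph{annuli} $\partial D^2\times I$. Isotopies in $X$ are required to preserve the annuli. Since an essential arc cannot lie in a ball, $X$ is irreducible and $\Sigma$ is incompressible.

A properly embedded disc in $X$ is a \emph{rectangle} or a \emph{hexagon} if its boundary meets the annuli in two or three spanning arcs, respectively. These arcs are its \emph{long sides}, and the remaining boundary arcs are its \emph{short sides}. The short sides of a lifted rectangle or hexagon lie on pairwise distinct planes.

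\section{The core of a special spine}
\label{section3}

\begin{definition}
The $K$-core of an ideal triangulation $\mathcal T$ is the largest set $G$ of tetrahedra such that every edge of a tetrahedron of $G$ has at least $K$ wedges in $G$. The edges of the tetrahedra of $G$ are called active. If $\mathcal T$ has $d$ edges, its core is its $10^4d^3$-core.
\end{definition}

\begin{lemma}\label{lemma:size}
If $\mathcal T$ has at most $d$ edges, then fewer than $Kd$ tetrahedra lie outside its $K$-core.
\end{lemma}

\begin{proof}
As long as some edge has a positive number of remaining wedges, but fewer than $K$, delete all tetrahedra containing it. Each edge is used at most once, and what is left is the $K$-core.
\end{proof}

Let $u$ be a plane covering a component of $\partial_0M$, and let $v$ be another plane. Denote by $p(u,v)$ the foot on $u$ of the common perpendicular of $u$ and $v$. If $v$ covers a torus, we use the perpendicular from the corresponding parabolic point. A lifted tetrahedron $\tau$ is \emph{nondegenerate} if its corners lie on four distinct planes $u,v_1,v_2,v_3$. In this case, for $u$ as above, let $\Delta(\tau,u)\subset u$ be the geodesic triangle with vertices $p(u,v_i)$.

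\begin{lemma}\label{lemma:cover}
Let $\mathcal T$ have at most $d$ edges.
\begin{enumerate}
\item The projections of the triangles $\Delta(\tau,u)$ cover $\partial_0M$.
\item An edge of valence greater than $12d$ is essential and has both ends on $\partial_0M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $U$ be a regular neighborhood of the union of $u$ and all lifted edges, faces and tetrahedra whose corners all lie on $u$. Its frontier $S$ is a normal surface. Each normal disc of $S$ separates the corners of a tetrahedron that lie on $u$ from its other corners.

Send a vertex of $S$ lying on an edge from $u$ to $v$ to the point $p(u,v)$, and extend over $S$ by geodesic segments and triangles. Since $u$ is contractible, this map extends to a retraction $U\to u$, equivariant under the stabilizer of $u$. In the quotient, $S$ is homologous to the corresponding component of $\partial_0M$, so it maps onto that component with degree one. The image of a normal disc has zero area unless it is one of the triangles $\Delta(\tau,u)$. The claim follows.

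2. Let $n$ be the number of tetrahedra. The area of $\partial_0M$ is $-4\pi\chi(M)\geq4\pi(n-d)$, and each triangle has area less than $\pi$. By the first claim, at most $d$ tetrahedra are degenerate. Hence an inessential edge has valence at most $6d$. A boundary torus is triangulated with at most $2d$ vertices, and therefore with at most $4d$ triangles. Thus an edge ending on a torus has valence at most $12d$.
\end{proof}

Let $G$ be the $K$-core, where $K>12d$, and remove thin tubes around the active edges. What remains of a tetrahedron of $G$ is called a \emph{block}. Its boundary consists of four corners, four hexagons and six \emph{strips} lying on the annuli. Let $N$ be the union of the blocks. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\mathcal T$ be an ideal triangulation of $M$ with core $G$, and let $\mathcal T'$ be any minimal ideal triangulation of $M$. Then $\mathcal T'$ contains a copy of $G$, with all face pairings between tetrahedra of $G$ preserved. Moreover, after a homeomorphism of $M$ is applied to $\mathcal T'$, the dual spines $P$ and $P'$ satisfy $P\cap N=P'\cap N$, and the copy of each tetrahedron is dual to the same true vertex as the original.
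\end{theorem}

The proof relies on the following property of minimal triangulations, which does not involve the number of edges.

\begin{theorem}\label{thm:hexagon}
Let $\mathcal T$ be a minimal ideal triangulation of $M$, let $E$ be a set of essential edges of $\mathcal T$, and let $X$ be the complement of thin tubes around them. Then every hexagon $F\subset X$ can be isotoped to be parallel to a face of $\mathcal T$ whose edges lie in $E$. The isotopy can be chosen to avoid any given faces that are disjoint from $F$ and have all their edges in $E$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:hexagon}}
\label{section4}

In this section tetrahedra and faces are understood to be intersected with $X$. Edges not in $E$ are called \emph{ordinary}. In place of an edge of $E$, a tetrahedron has a strip.

Isotope $F$ so that its long sides miss the faces and it is transverse to the faces and to the ordinary edges. Among all such positions, reached by isotopies avoiding the given faces, choose one that minimizes lexicographically
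\begin{itemize}
\item the number of points of $F$ on ordinary edges,
\item the number of points of $\partial F$ on faces,
\item the number of components of the intersection of $F$ with the faces.
\end{itemize}

\begin{lemma}\label{lemma:normal}
The hexagon $F$ has the following properties.
\begin{itemize}
\item[(a)] It meets the tetrahedra in discs and the faces in arcs. No arc has both ends on the same side of a face.
\item[(b)] Each disc meets each ordinary edge at most once and each corner in at most one arc. It does not meet both a corner and an ordinary edge ending at that corner.
\item[(c)] Distinct corners met by a disc are met along distinct short sides of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Claims (a) and (b) are obtained by the usual normalization, see~\cite[Ch.~3]{MatBook}. Closed curves in faces and components other than discs are removed by exchanging discs, since $X$ is irreducible.

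After passing to an innermost one, any other violation gives a disc $D$ in a tetrahedron whose interior misses $F$. Its boundary consists of an arc $\alpha\subset F$ and an arc lying in an ordinary edge, in a corner, or in the union of the two. If an ordinary edge is involved, pushing $F$ across $D$ lowers the first number. Otherwise the ends of $\alpha$ lie on one plane, hence on one short side, and $\alpha$ cuts off a half-disc from $F$. As $\Sigma$ is incompressible and $X$ is irreducible, this half-disc can be isotoped onto $D$. This lowers the second number without raising the first.

None of these moves changes the long sides. They also avoid the given faces, which have no ordinary edges and cannot lie in the balls swept out.

Suppose that (c) fails. An arc in the disc joining the two corners is isotopic to the edge between them, and it cuts off a half-disc from $F$. This contradicts Theorem~\ref{thm:efficient}.
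\end{proof}

We say that a disc \emph{touches} the corners it meets. Every other corner lies on one of its two sides. By (b), the disc crosses exactly those edges that join untouched corners lying on opposite sides.

A \emph{rung} is a long side of $F$, or an arc of $F$ in a face with both ends on corners. By (a) and (c), a rung joins two different short sides. There are four kinds of discs.
\begin{enumerate}
\item The disc touches at most one corner. By (a) it crosses an edge, so it has an untouched corner on each side.
\item A \emph{wall} touches two corners and separates the other two. Its boundary contains one rung.
\item A \emph{band} touches two corners and does not separate the other two. Its boundary contains two rungs.
\item A \emph{cap} touches three corners. Its boundary contains three rungs.
\end{enumerate}
The rungs form three families of parallel arcs in $F$. They cut $F$ into quadrilaterals and a central hexagon $F_0$. A band is one of the quadrilaterals, and a cap is all of $F_0$. If $F_0$ is not a cap, it contains exactly three walls, one along each of its rungs.

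We will show that a wall leads to a spine with fewer true vertices. That spine is assembled from the following local pieces.

\begin{lemma}\label{lemma:ball}
Let $\Lambda$ be a connected graph in the boundary of a ball $C$, with vertices of valence at most three and with at most four complementary regions. Then $c(C,\Lambda)\leq1$, and $c(C,\Lambda)=0$ if there are at most three regions.
\end{lemma}

\begin{proof}
Move $\Lambda$ inwards through concentric spheres, simplifying it on the way. Retract any edge with a free end. If a region is bounded by a circle with at most two trivalent vertices, close it up to a point or to an edge. The trace of these operations is almost simple and has no true vertices.

Unless the graph has become a point, the process stops at a trivalent graph whose regions all have at least three sides. By Euler's formula there are then exactly four regions, and the graph is $K_4$. In that case finish with the cone over it.
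\end{proof}

\begin{lemma}\label{lemma:nowall}
The hexagon $F$ contains no walls.
\end{lemma}

\begin{proof}
Cut $X$ along $F$. We obtain a manifold $X'$ with two copies $F^+$ and $F^-$ of $F$ in its boundary.

\emph{Step 1. A graph on $\partial X'$.} On each copy choose a short side $a$, called the \emph{leader}, and denote the other short sides by $b$ and $c$. The two leaders will be specified in Step 4. Divide the copy into three regions by a tripod with one end on each long side, as follows.
\begin{itemize}
\item The region of $c$ is a thin collar of $c$.
\item The region of $b$ consists of a thin collar of $b$, the quadrilaterals between $b$ and $c$, and a thin collar in $F_0$ of the rung from $b$ to $c$.
\item The region of $a$ is everything else.
\end{itemize}
Add curves running around the annuli, crossing each side of a face once and joining the ends of the tripods. Denote the resulting graph by $\theta$.

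Apart from thin collars, each disc on $F^\pm$ lies in one region. We call it \emph{attached} if it meets the short side of that region, and \emph{free} otherwise. Bands and caps are attached. So are all walls, with one exception on each copy when $F_0$ is not a cap: the wall of $F_0$ opposite to the leader is free. We call that side of that wall \emph{exceptional}. In all cases a free disc has an untouched corner on each side.

\emph{Step 2. A new spine.} The discs cut each tetrahedron into balls, which we call \emph{chambers}. Let $C$ be a chamber and $\delta$ a disc in its boundary. A corner is \emph{behind} $\delta$ if it is untouched by $\delta$ and separated from $C$ by $\delta$. Every corner of the tetrahedron either meets $C$ or lies behind exactly one such disc.

By Lemma~\ref{lemma:normal}(b), $C$ contains at most one piece of each corner. Therefore $\theta$ divides $\partial C\cap\partial X'$ into \emph{zones} of two types. There is one zone for each corner meeting $C$; it consists of the piece of that corner together with the adjacent half-strips, collars and attached discs. There is also one zone for each free disc. Every zone is a disc.

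To a zone of the first type assign its corner and all corners behind its attached discs. To a zone of the second type assign the corners behind it. These sets are nonempty and disjoint, so $C$ has at most four zones. Call $C$ \emph{full} if it has four. Then
\begin{equation}\label{eq:full}
\parbox{0.8\textwidth}{in a full chamber, no corner lies behind an attached disc, and exactly one corner lies behind each free disc.}
\end{equation}

The same count applies to the polygons into which $F$ cuts a face. Each rung lies, apart from a collar, in the region of one of its ends, and every other arc has an untouched corner on each side. Hence the boundary of such a polygon has at most three zones. They are separated by at most three junctions, each being a point of $\theta$ or a segment of an ordinary edge. In the polygon draw the cone over these points and the midpoints of these segments.

These cones, together with $\theta\cap\partial C$, form a graph $\Lambda_C\subset\partial C$ with vertices of valence at most three. Its complementary regions are discs corresponding to the zones. Fill every chamber using Lemma~\ref{lemma:ball}. The pieces fit together along the faces and around the ordinary edges to form a relative spine of $(X',\theta)$.

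The two tripods are isotopic in $F$. We can therefore reglue $F^+$ to $F^-$ so that they match, and then add a meridian disc in each tube. The result is an almost simple spine of $M$. Hence
\begin{equation}\label{eq:count}
c(M)\leq\text{the number of full chambers.}
\end{equation}

\emph{Step 3. Two facts about full chambers.}

(i) \emph{A tetrahedron without walls contains at most one full chamber.} Suppose that $C$ and $C'$ are two full chambers. Let $\delta\subset\partial C$ and $\delta'\subset\partial C'$ be the discs separating them. A corner that is behind neither disc is touched by both. By~\eqref{eq:full} there are at least two such corners. Then $\delta$ and $\delta'$ are bands or caps, so they are attached, and no corner is behind either of them. Thus they touch all four corners, which is impossible.

(ii) \emph{Let $C$ be a full chamber and $w$ a wall in the same tetrahedron. Let $\delta$ be the disc in $\partial C$ that equals $w$ or separates $C$ from $w$. Then $\delta$ is a wall, and $C$ lies on an exceptional side of it.} Indeed, one of the two corners separated by $w$ is behind $\delta$. By~\eqref{eq:full}, $\delta$ is free and has no other corner behind it. So it touches both corners touched by $w$, and a free disc touching two corners is exceptional.

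\emph{Step 4. The choice of leaders.} Suppose that $F$ contains a wall. In view of (i), \eqref{eq:count} and Theorem~\ref{thm:special}, it suffices to choose the leaders so that the tetrahedra containing walls outnumber the full chambers in them.

If $F_0$ is a cap, there are no exceptional sides. By (ii), these tetrahedra contain no full chambers, and we are done.

Otherwise let $\delta_1,\delta_2,\delta_3$ be the walls of $F_0$. By choosing the leaders we can make exceptional the positive side of any one of them and the negative side of any one of them. By (ii), each full chamber in a tetrahedron with a wall lies on one of these two sides. Again by (ii), if an exceptional side faces another wall in the same tetrahedron, then its chamber can be full only if that chamber also lies on the second exceptional side. There are three cases.

If the $\delta_i$ lie in three different tetrahedra, these contain at most two full chambers.

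Suppose that $\delta_1$ and $\delta_2$ lie in one tetrahedron and $\delta_3$ in another. Choose the side of $\delta_1$ facing $\delta_2$, and the side of $\delta_3$ of the opposite sign. The two tetrahedra then contain at most one full chamber.

Finally, suppose that all three walls lie in one tetrahedron. Being disjoint, they separate the same two corners, so we may assume that they occur in the order $\delta_1,\delta_2,\delta_3$ from left to right. Let $\epsilon_i$ be the sign of the right side of $\delta_i$.
\begin{itemize}
\item If $\epsilon_1\neq\epsilon_2$, choose the right sides of $\delta_1$ and $\delta_2$.
\item If $\epsilon_1=\epsilon_2\neq\epsilon_3$, choose the left sides of $\delta_2$ and $\delta_3$.
\item If all three signs agree, choose the right side of $\delta_1$ and the left side of $\delta_3$.
\end{itemize}
In each case the chosen sides have opposite signs, each faces another wall, and they bound different chambers. So the tetrahedron contains no full chamber.
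\end{proof}

By Lemma~\ref{lemma:nowall}, $F_0$ is a cap and all the quadrilaterals are bands. If there are bands, one of them contains a long side. It cuts off from its tetrahedron a prism between a strip and a face, and any disc inside this prism is also a band. Push an innermost one across the face, moving its long side, if it has one, into the next wedge. This lowers the number of points of $\partial F$ on faces, contrary to the choice of $F$.

Thus $F$ is a single cap whose rungs are its long sides. It is therefore parallel to a face with all edges in $E$. This proves Theorem~\ref{thm:hexagon}.

\section{Proof of Theorem~\ref{thm:main}}
\label{section5}

In the next two lemmas, $\mathcal T$ is an arbitrary ideal triangulation of $M$ with at most $d$ edges, and $G\neq\emptyset$ is its $K$-core for some $K\geq200d$. By Lemma~\ref{lemma:cover}, the active edges are essential and end on $\partial_0M$.

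Two active edges may be parallel. We first enclose such edges in a common tube.

\begin{lemma}\label{lemma:tubes}
There is a system of at most $d$ tubes with the following properties.
\begin{itemize}
\item[(a)] Each active edge lies in a tube and is isotopic within it to the axis. Each tube contains an active edge.
\item[(b)] The blocks of $G$ lie in $X$, and their strips span the annuli.
\item[(c)] No rectangle in $X$ joins two different annuli.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the thin tubes around the active edges. They satisfy (a) and (b). Suppose that (c) fails. Among the rectangles that join different annuli and whose long sides miss the hexagons of the blocks, choose a rectangle $R$ meeting these hexagons in the least number of components.

Closed curves of intersection can be removed by surgery. If there are arcs, an outermost one cuts off from a hexagon a disc $D$ containing at most one long side. If $D$ contains no long side, the ends of the arc lie on one plane. The arc then cuts off a half-disc from $R$, and we can replace this half-disc by $D$. If $D$ contains a long side, the arc joins the two short sides of $R$. Surgery along $D$ then gives two rectangles, at least one of which joins different annuli. In both cases the number of components drops.

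Hence $R$ misses the hexagons. It does not lie in a block, since there its long sides would join the same two corners and so lie in the same strip. Merge the two tubes by adding a neighborhood of $R$. This preserves (a) and (b) and lowers the number of tubes, so the process terminates.
\end{proof}

\begin{lemma}\label{lemma:geodesic}
Some homeomorphism of $M$ takes the tubes of Lemma~\ref{lemma:tubes} to regular neighborhoods of disjoint orthogeodesics, each of length less than $9d/K$.
\end{lemma}

\begin{proof}
Let $\widehat M$ be the double of $M$ along $\partial_0M$; it is hyperbolic. The double $\widehat X\subset\widehat M$ of $X$ is the exterior of the link $\mathcal L$ formed by the doubled axes. We call the double of a spanning arc of an annulus a \emph{longitude}. The hexagons of the blocks double to disjoint pairs of pants bounded by longitudes, and the blocks double to handlebodies of genus three. Reflections in distinct planes generate their free product, so these pants and handlebodies are $\pi_1$-injective in $\widehat M$.

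A component of $\mathcal L$ represents the product of the reflections in two planes, at distance $\lambda$, say. This element is loxodromic, so $\widehat X$ is irreducible. It is also not a proper power. Indeed, its axis crosses the preimage of $\partial_0M$ at intervals of length $\lambda$, passing alternately through the two halves of $\widehat M$. Any root must therefore translate by a multiple of $2\lambda$.

\emph{Step 1. Tori.} Let $S\subset\widehat X$ be an incompressible torus that is not boundary parallel. It is not parallel to a cusp of $\widehat M$, because the region between them could contain no component of $\mathcal L$. So $S$ compresses in $\widehat M$, and it either bounds a solid torus or lies in a ball.

Suppose that $S$ bounds a solid torus $V$. Then $V$ contains a component of $\mathcal L$. Isotope $S$ so that it meets the pants only in curves essential on both surfaces. Such curves are boundary parallel in the pants. No subsurface of the pants with nonabelian fundamental group lies in $V$. Hence every component of $\mathcal L$ in $V$ has a longitude joined to $S$ by an annulus contained in one of the pants.

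If $V$ contains only one component of $\mathcal L$, this component is isotopic to a curve on $S$. As it is not a proper power, it is a core of $V$, and $S$ is boundary parallel, a contradiction.

If $V$ contains at least two components, we join two of these annuli along $S$. This gives an annulus $A\subset\widehat X$ between longitudes of different components. It meets $\Sigma$ in two arcs and some circles. The arcs span $A$, because the axes of the tubes are essential. The circles are then trivial and can be removed. Now one half of $A$ is a rectangle contradicting Lemma~\ref{lemma:tubes}(c).

Thus $S$ lies in a ball. In this ball it bounds the exterior of a nontrivial knot, disjoint from $\mathcal L$.

\emph{Step 2. The hyperbolic piece.} Apply Step 1 to the tori of the JSJ decomposition of $\widehat X$, and remove the outermost knot exteriors. What remains is a single JSJ piece $X_0$. The JSJ tori are null-homotopic in $\widehat M$, so they can be isotoped off the pants. None of them lies in a handlebody. Therefore $X_0$ contains all the doubled blocks.

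The piece $X_0$ is not Seifert fibered. Otherwise the pants would be horizontal and would cut it into $I$-bundles, whereas a doubled block has four pairs of pants in its boundary. By Thurston's hyperbolization theorem~\cite{Th}, $X_0$ is hyperbolic.

The pants can be made totally geodesic~\cite{Adams}. By Mostow rigidity, each doubled block then becomes the double of a regular ideal octahedron along four alternate faces. The cusp sections of the octahedron are squares. Scale the horospherical torus of a component of $\mathcal L$ so that the longitude has length $2$. Then every wedge of $G$ in the corresponding tube contributes an annulus of width $1$, and these annuli have disjoint interiors.

So the torus has area $2W$ for some $W\geq K$, and the meridian has length at least $W$. Its normalized length satisfies $L_i^2\geq K/2$. As there are at most $d$ tubes, $L^2\geq K/(2d)\geq100$.

\emph{Step 3. Filling.} By Theorem~\ref{thm:filling}, filling $X_0$ along the meridians gives a hyperbolic manifold. If any knot exterior had been removed in Step 2, its boundary would thus be incompressible in $\widehat M$. This is impossible, so $X_0=\widehat X$. In the resulting metric on $\widehat M$ the link $\mathcal L$ is geodesic, of total length less than
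$$
\frac{2\pi}{L^2-28.78}<\frac9{L^2}\leq\frac{18d}K .
$$
The complete metric on $\widehat X$ can be taken invariant under the reflection in $\Sigma$. The cone structures are locally determined by their cone angles~\cite{HK}, so the reflection remains an isometry along the deformation. We obtain a hyperbolic metric on $M$ with geodesic boundary, in which the axes are orthogeodesics of length less than $9d/K$. By Mostow rigidity it is isometric to the original metric.
\end{proof}

The next lemma is a converse: a very short orthogeodesic cannot be avoided by a triangulation with few edges.

\begin{lemma}\label{lemma:forced}
Let $\mathcal T'$ be an ideal triangulation of $M$ with at most $d$ edges. After a homeomorphism of $M$ is applied to $\mathcal T'$, every orthogeodesic of length less than $1/(1100d^2)$ is an edge of $\mathcal T'$.
\end{lemma}

\begin{proof}
Let $G'$ be the $200d$-core of $\mathcal T'$. If it is nonempty, apply the homeomorphism of Lemma~\ref{lemma:geodesic}. The active edges then lie in disjoint tubes around orthogeodesics of length less than $0.05$. It suffices to show that each orthogeodesic $\gamma$ as in the statement is one of these. We can then isotope one edge in each tube onto its axis.

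Let $u$ and $v$ be geodesic planes at distance $\lambda$. The orthogonal projection of $v$ to $u$ is an open disc $D(v)$ with center $p(u,v)$ and radius $r$, where $\sinh r\,\sinh\lambda=1$. For fixed $u$ these discs are disjoint, since a ray orthogonal to $u$ leaves the universal cover of $M$ at the first plane it meets (compare~\cite{Bas}).

Consider a triangle $\Delta(\tau,u)$, where $\tau$ is a lift of a tetrahedron of $G'$ with corners on $u,v_1,v_2,v_3$. Let $\lambda_i$ be the distance from $u$ to $v_i$, let $r_i$ be the radius of $D(v_i)$, and let $\lambda_{12}$ be the distance from $v_1$ to $v_2$. The side joining $p(u,v_1)$ to $p(u,v_2)$ has length $s$ given by the formula for right-angled hexagons:
\begin{align*}
\cosh s&=\frac{\cosh\lambda_1\cosh\lambda_2+\cosh\lambda_{12}}{\sinh\lambda_1\sinh\lambda_2}\\
&\leq\cosh\lambda_{12}\,\cosh(r_1+r_2)\leq\cosh(r_1+r_2+\lambda_{12}).
\end{align*}
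Hence $s\leq r_1+r_2+0.05$, and similarly for the other two sides. Every point of a hyperbolic triangle is within $\frac12\log3<0.55$ of its boundary. Therefore every point of $\Delta(\tau,u)$ is at distance less than $1$ from $D(v_1)\cup D(v_2)\cup D(v_3)$.

Now let a lift of $\gamma$ join $u$ to $v$, and let $\lambda$ be its length. Let $D^-$ be the disc of radius $r-1$ concentric with $D(v)$. It embeds in $\partial_0M$, since its translates are disjoint. We have
$$
\cosh(r-1)\geq\frac{\sinh r}{e}=\frac1{e\sinh\lambda}>400d^2+1,
$$
so the area of $D^-$ exceeds $800\pi d^2$. By Lemma~\ref{lemma:size}, the triangles of the tetrahedra outside $G'$ have total area less than $4\pi\cdot200d^2$.

By Lemma~\ref{lemma:cover}, some point of $D^-$ therefore lies in a triangle $\Delta(\tau,u)$ coming from $G'$. The unit disc about this point is contained in $D(v)$ and meets some $D(v_i)$. Hence $v=v_i$. Thus $\gamma$ is homotopic to an active edge of $\mathcal T'$, and so it is the axis of the tube containing that edge.
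\end{proof}

We now complete the proof of Theorem~\ref{thm:main}. Let $\mathcal T$ have $d$ edges, and assume that its core $G$ is nonempty. Apply Lemmas~\ref{lemma:tubes} and~\ref{lemma:geodesic} with $K=10^4d^3$. After a homeomorphism, the axes of the tubes form a set $E$ of orthogeodesics of length less than $9d/K<1/(1100d^2)$.

Since $\mathcal T'$ is minimal and the difference between the numbers of edges and tetrahedra is $\chi(M)$, it has at most $d$ edges. By Lemma~\ref{lemma:forced} we may assume that $E$ consists of edges of $\mathcal T'$. After an isotopy we may also assume that the tubes are thin neighborhoods of these edges. The blocks of $G$ lie in the complement $X$ of the tubes.

From each class of mutually parallel hexagons of the blocks choose one. By Theorem~\ref{thm:hexagon}, we can move the chosen hexagons one after another onto faces of $\mathcal T'$, without disturbing those already placed. The remaining hexagons become parallel copies of these faces.

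A block has four hexagons in its boundary, so it is not a product region between parallel copies. Up to collars of its hexagons, it is therefore a union of tetrahedra of $\mathcal T'$, intersected with $X$. Replacing this union by a single tetrahedron gives another ideal triangulation of $M$. By minimality, the union already consists of one tetrahedron.

Thus the blocks of $G$ are blocks of distinct tetrahedra of $\mathcal T'$, and they are glued along the same hexagons. The spines $P$ and $P'$ meet each block in its standard dual polyhedron, so a further isotopy gives $P\cap N=P'\cap N$. This proves Theorem~\ref{thm:main}.

\section{Complexity of manifolds}
\label{section6}

Let $P$ be a special spine of $M$ with $d$ $2$-components, dual to $\mathcal T$. Let $G$ be the core of $\mathcal T$, and let $N$ be the union of its blocks.

\begin{definition}
The kernel of $P$ is the pair $(Y,\theta)$, where $Y$ is the closure of $M\setminus N$ and $\theta=P\cap\partial Y$.
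\end{definition}

The polyhedron $P\cap Y$ is a relative spine of the kernel. By Lemma~\ref{lemma:size} it has fewer than $10^4d^4$ true vertices.

\begin{theorem}\label{thm:formula}
We have
$$
c(M)=|G|+c(Y,\theta).
$$
In particular, $P$ is minimal if and only if $P\cap Y$ is a minimal relative spine of $(Y,\theta)$.
\end{theorem}

\begin{proof}
The union of $P\cap N$ with any relative spine of $(Y,\theta)$ is an almost simple spine of $M$. This gives $c(M)\leq|G|+c(Y,\theta)$. Conversely, let $P'$ be dual to a minimal triangulation and positioned as in the proof of Theorem~\ref{thm:main}. Then $P'\cap Y$ is a relative spine of $(Y,\theta)$, and by Theorem~\ref{thm:special} it has $c(M)-|G|$ true vertices.
\end{proof}

\begin{theorem}\label{thm:finite}
Fix $d$, and consider special spines of hyperbolic manifolds with at most $d$ $2$-components. Let $n$ denote the number of true vertices.
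\begin{enumerate}
\item A manifold with such a spine has at most $C(d)$ minimal special spines up to homeomorphism, where $C(d)$ depends only on $d$.
\item There is an algorithm that, given such a spine, finds the complexity of the manifold and all its minimal special spines in $O(n)$ steps.
\item There is an algorithm that decides in $O(n^2)$ steps whether two such spines present homeomorphic manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
The manifold $Y$ is the union of the tetrahedra outside $G$ and the thin tubes around the active edges. Call the \emph{diagram} of $P$ the following data:
\begin{itemize}
\item the face pairings among the tetrahedra outside $G$;
\item for each active edge, the cyclic order and the orientations of its wedges outside $G$.
\end{itemize}
The diagram determines $Y$, the graph $\theta$, and the surface $Y\cap N$ with its hexagons. For fixed $d$ there are finitely many diagrams.

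A \emph{completion} is a way of gluing fewer than $10^4d^4$ new tetrahedra and the unpaired faces of $G$ into an ideal triangulation. The number of completions is bounded in terms of $d$. Call a completion \emph{admissible} if the complement of $N$ in the resulting manifold is homeomorphic to $Y$ by a map that is the identity on $Y\cap N$. This property depends only on the diagram and the completion, since $N$ enters only through the surface $Y\cap N$.

An admissible completion triangulates $M$. By Theorem~\ref{thm:main}, the minimal triangulations of $M$ are exactly the admissible completions with the fewest tetrahedra. This proves the first claim.

For the second claim, store a finite table listing these completions for each diagram. The core is found in $O(n)$ steps by the procedure of Lemma~\ref{lemma:size}, and the diagram by going once around each edge. It remains to consult the table.

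Finally, two manifolds are homeomorphic if and only if their lists of minimal triangulations contain isomorphic members. An isomorphism of connected triangulations is determined by its restriction to one tetrahedron, so each of the boundedly many comparisons takes $O(n^2)$ steps.
\end{proof}

Recall that a virtual $3$-manifold $[P]$ is a class of special polyhedra under the moves $T^{\pm1}$, see~\cite{Mat2009}. Its complexity $\operatorname{cv}[P]$ is the least number of true vertices in the class~\cite{FTV}. Special spines of one manifold having at least two true vertices form a single class~\cite[Theorem 1.2.5]{MatBook}. Hence we obtain the following.

\begin{corollary}
Let $P$ be a special spine of a hyperbolic manifold $M$ with $c(M)\geq2$. Then $\operatorname{cv}[P]=|G|+c(Y,\theta)$. For a fixed bound on the number of $2$-components, equality of two such virtual manifolds can be decided in quadratic time.
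\end{corollary}

\begin{remark}
The tables in Theorem~\ref{thm:finite} exist by finiteness, and we do not estimate the cost of constructing them. The constant $10^4d^4$ is not optimized. The results are informative only when $n$ is large compared with $d$. In particular, they say nothing about closed manifolds or manifolds bounded only by tori. Virtual manifolds with $RP^2$-singularities are not treated here.
\end{remark}

\section{Two examples}
\label{section7}

\subsection{Isolated edges of small valence}

When the edges of small valence are kept apart by the core, the rule found in~\cite{FTV} for two $2$-components holds for any number of them. By a \emph{bipyramid} we mean $k\geq3$ distinct tetrahedra around an edge of valence $k$.

\begin{corollary}
Let $\mathcal T$ be an ideal triangulation of $M$ with $n$ tetrahedra. Suppose that the tetrahedra outside the core are partitioned into bipyramids, all of whose outer faces are glued to tetrahedra of the core. If $n_3$ of these bipyramids have $k=3$, then $c(M)=n-n_3$.
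\end{corollary}

\begin{proof}
Applying the $3$--$2$ move in each bipyramid with $k=3$ gives $c(M)\leq n-n_3$.

Two corners of a bipyramid are joined by at most one strip. So a rectangle inside a bipyramid does not join different annuli, and no tubes are merged in Lemma~\ref{lemma:tubes}. The proof of Theorem~\ref{thm:main} then shows that each bipyramid is a union of tetrahedra of a minimal triangulation $\mathcal T'$, with the same outer faces.

Suppose that $\mathcal T'$ has $i$ edges inside a given bipyramid. By Euler's formula it has $k-1+i$ tetrahedra there. If $i=0$, each of these tetrahedra spans four corners that are pairwise joined by outer edges. For $k\geq4$ there are no four such corners. Hence the bipyramid contains at least $k$ tetrahedra of $\mathcal T'$ if $k\geq4$, and at least two if $k=3$.
\end{proof}

\subsection{Parallel active edges}

Take a triangulation of $M$ with one edge $e$ and a large number $n$ of tetrahedra, as in~\cite{FMP}. Choose two distinct faces that occur at nearly opposite positions around $e$, and perform the $0$--$2$ move along them. This inserts two tetrahedra around a new edge of valence two, and splits $e$ into two parallel edges of valence about $3n$.

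The new triangulation has three edges. For large $n$ its core consists of the $n$ original tetrahedra, and both large edges are active. They are enclosed in one tube by Lemma~\ref{lemma:tubes}. Here $c(Y,\theta)=0$, and the minimal relative spine joins the two large $2$-components into one. Thus an individual $2$-component need not survive in a minimal spine, however long its boundary curve is. This is why the kernel includes the tubes around the active edges, and why the diagram records the cyclic order of the wedges.

\end{document}
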